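\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Equilibrium measures on Lipschitz graphs:\\
singular examples and small slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\k{a}browski and Orponen proved that the logarithmic equilibrium measure of a
$C^{1,\alpha}$ curve in $\R^d$ is absolutely continuous. They proposed the
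problem of extending this to Lipschitz regularity, and to $m$-dimensional
surfaces with the Riesz kernel $|x|^{1-m}$. We show that the Lipschitz statement
is false. For every $m\ge1$ there is an $m$-dimensional Lipschitz graph in
$\R^{2m+2}$ whose equilibrium measure is supported on a Cantor set of dimension
less than $m$. The same construction shows that the theorem of F. and M. Riesz
on rectifiable arcs fails in $\R^3$. In the positive direction, we prove
absolute continuity, in every dimension and codimension, on graphs with small
Lipschitz constant, and hence on $C^1$ surfaces.
\end{abstract}

\section{Introduction}

By a theorem of F. and M. Riesz, the logarithmic equilibrium measure of a
rectifiable Jordan arc in the plane is absolutely continuous with respect to
length (see \cite{GM}). Makarov \cite{Ma} proved that the equilibrium measure of
a planar continuum never charges a set of dimension less than one. For the
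Newtonian equilibrium measure of a Lipschitz hypersurface, absolute continuity
follows from the theorem of Dahlberg \cite{Da}. All three results are statements
about harmonic measure.

For a curve in $\R^d$ with $d\ge3$, the logarithmic potential is no longer
harmonic off the curve, and the maximum principle is lost. The same happens for
the kernel $|x|^{1-m}$ on an $m$-dimensional surface of codimension at least
two. Much less is known in this range; see \cite{BHS,HRSV} and the survey in
\cite[Section 1.1]{DO}. Recently, D\k{a}browski and Orponen \cite{DO} proved that
the logarithmic equilibrium measure is absolutely continuous on $C^{1,\alpha}$
curves in $\R^d$, which was new even for $C^\infty$ curves. The first problem in
\cite[Section 1.4]{DO} is to replace $C^{1,\alpha}$ by Lipschitz regularity, and
to pass from curves to $m$-dimensional surfaces. The third problem asks whether
the equilibrium measure of a Lipschitz graph has full support.

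Our aim is to show that both absolute continuity and full support fail on
Lipschitz graphs, for every $m$, and that absolute continuity holds, for every
$m$, when the Lipschitz constant is small.

One estimate for the examples resembles an argument in the study of tangential limits by Kang and Kim
\cite[Section 4]{KK}, which extends the work of Mizuta \cite{Mi}. To control a
Poisson integral at a point $y$ near a boundary point $\xi$, they cut the
integral at a distance comparable to $|y-\xi|$. A power-type bound for the data
at each scale controls the inner piece, and turns the outer piece into a
convergent sum over scales. The approach region at $\xi$ is the set of $y$ for
which the resulting bound is good. Here we design a
measure on a Cantor set so that its potential is constant on the set, and so
that at every scale the linear term of the outer piece dominates the inner
piece. Each point of the set then has a wide, twisted approach region in which
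the potential is strictly on the favorable side of that constant. A Lipschitz
graph can be drawn through these regions without attracting any charge.

Two further ideas have precedents. Moving the pieces of a Cantor set until the
potential of its natural measure is constant is the method of David, Jeznach and
Julia \cite{DJJ}; see also \cite{CJT}. Those papers concern harmonic measure,
where the potential is constant only on the set and has the unfavorable sign
everywhere else. Making a gradient grow by small, nearly orthogonal increments
at successive scales recalls the constructions of Nash \cite{Na} and Wolff
\cite{Wo}.

We now fix notation. Throughout, $m\ge1$ is an integer, $\mathcal H^m$ is the
$m$-dimensional Hausdorff measure, and
\[
g(r):=\log r\quad(m=1),\qquad g(r):=-\frac{r^{1-m}}{m-1}\quad(m\ge2).
\]
Thus $g'(r)=r^{-m}$, and the gradient of $g(|z|)$ is $\bg(z):=z/|z|^{m+1}$. For a
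compactly supported measure $\mu$ on $\R^d$, $d>m$, put
\[
u_\mu(y):=\int g(|y-z|)\,\mu(\mathrm dz),\qquad I(\mu):=-\int u_\mu\rd\mu .
\]
So $u_\mu$ is a negative multiple of the usual logarithmic or Riesz potential.

\begin{definition}
Let $\Gamma\subset\R^d$ be a compact set which carries a probability measure with
$I(\mu)<\infty$. The equilibrium measure $\mu_\Gamma$ is the unique probability
measure on $\Gamma$ which minimizes $I$.
\end{definition}

Our main result is the following.

\begin{thm}\label{t:main}
\begin{enumerate}
\item[(1)] For every $m\ge1$ there is a Lipschitz map $A:[0,1]^m\to\R^{m+2}$
whose graph $\Gamma\subset\R^{2m+2}$ satisfies $\dim_H(\supp\mu_\Gamma)<m$. In
particular, $\mu_\Gamma$ is singular with respect to $\mathcal H^m$.
\item[(2)] There is a rectifiable Jordan arc in $\R^3$ whose logarithmic
equilibrium measure is supported on a compact set of Hausdorff dimension less
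than one.
\end{enumerate}
\end{thm}

The Lipschitz constant in (1) cannot be small.

\begin{thm}\label{t:small}
Let $1\le m<d$ and $1<p<\infty$. There is $\delta=\delta(m,d,p)>0$ with the
following property. Suppose that a compact set $\Gamma\subset\R^d$ coincides,
near a point $\xi\in\Gamma$ and after a rotation, with the graph of a
$\delta$-Lipschitz map $A:\R^m\to\R^{d-m}$. Then, near $\xi$, the measure
$\mu_\Gamma$ is absolutely continuous with respect to $\mathcal H^m|_\Gamma$ and
has a density in $L^p$. In particular, on any relatively open part of $\Gamma$
which is an $m$-dimensional $C^1$ submanifold, $\mu_\Gamma$ has a density in
$L^p_{loc}$ for all $p<\infty$.
\end{thm}

\begin{remark}{\rm
Theorem \ref{t:small} contains the main theorem of \cite{DO}, which is the case
of $C^{1,\alpha}$ curves. The examples of Theorem \ref{t:main} persist in all
higher dimensions, since $I$ depends only on distances. Hence, for $m=1$, the
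planar theorem fails for rectifiable arcs in every $d\ge3$, and for Lipschitz
graphs in every $d\ge4$. We do not decide the case of graphs with large Lipschitz
constant when $m+2\le d\le2m+1$. For curves, this leaves only graphs in $\R^3$.}
\end{remark}

Section 2 collects facts from potential theory and computes with two model
measures. In Section 3 we construct the Cantor set and its approach regions.
Theorem \ref{t:main} is proved in Section 4, and Theorem \ref{t:small} in
Section 5.

In Sections 2--4, the letters $c,C$ and the symbol $O(\cdot)$ involve only
constants depending on $m$. The construction uses a large number $K$, chosen
first, and a large integer $q$, chosen afterwards. We write $o(1)$ for a quantity
which tends to zero as $q\to\infty$ with $K$ fixed, uniformly in all other
variables. Such a quantity can be absorbed into any negative power of $K$.

\section{Preliminaries}

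We use two classical facts. See \cite{La,BHS}, and for the logarithmic kernel in
$\R^d$ also \cite[Theorem 2.5]{CKL} and \cite[Theorem 5.8]{HK}.

\smallskip
\noindent{\bf(F1)} If $\mu,\mu'$ are compactly supported measures with finite
energy and equal mass, then $I(\mu-\mu')\ge0$, with equality only if $\mu=\mu'$.

\smallskip
\noindent{\bf(F2)} Let $\mu=\mu_\Gamma$ and $V=-I(\mu)$. Then $u_\mu\ge V$ on
$\supp\mu$, and $u_\mu\le V$ on $\Gamma$ outside a set which is null for every
measure of finite energy.

\begin{lemma}\label{l:crit}
Let $\mu$ be a probability measure on $\Gamma$ and $V\in\R$. If $u_\mu=V$ on
$\supp\mu$ and $u_\mu\le V$ on $\Gamma$, then $\mu=\mu_\Gamma$.
\end{lemma}
\begin{proof}
For a probability measure $\mu'$ on $\Gamma$ with finite energy, {\bf(F1)} gives
$I(\mu')-I(\mu)=I(\mu'-\mu)+2\int(V-u_\mu)\rd\mu'\ge0$.
\end{proof}

For $s,\rho>0$, $0\le\gamma\le1$ and vectors $a\ne0$, $a'$, $h$, we have
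\begin{align}
&0\le g(s+\rho)-g(s)\le\min\{\rho s^{-m},\,2\rho^{1/2}s^{1/2-m}\},\label{e:k1}\\
&|\bg(a)-\bg(a')|\le C|a-a'|^\gamma s^{-m-\gamma}\qquad\text{if }|a|,|a'|\ge s,
\label{e:k2}\\
&g(|a+h|)-g(|a|)\le\bg(a)\cdot h+C|h|^{3/2}|a|^{-m-1/2}.\label{e:k3}
\end{align}
The first two are immediate. The one-sided bound \eqref{e:k3} follows from
Taylor's formula if $|h|\le|a|/2$, and from \eqref{e:k1} otherwise.

Let $\bB$ be the closed unit ball of $\R^{m+1}$, and let $\nu$ be the probability
measure on $\bB$ with density proportional to $|v|^2$. Thus
$\nu(B(0,s))=s^{m+3}$ for $s\le1$. Let $\sigma$ be the normalized surface measure
on the unit sphere $\bS$ of $\R^{m+2}$. For $v\in\bB$ define
\[
\psi(v):=\frac{|v|^4}{4},\qquad
W(v):=\int\frac{\psi(v')-\psi(v)}{|v-v'|^{m+1}}\,\nu(\mathrm dv'),\qquad
Q(v):=|v|^6+2W(v).
\]
The strict positivity of $Q$ in the next lemma drives the construction. It is
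the reason for our choice of $\nu$.

\begin{lemma}\label{l:model}
\begin{enumerate}
\item[(1)] On $\bB$, the function $u_\nu-\psi$ is constant,
$\int\bg(v-v')\,\nu(\mathrm dv')=|v|^2v$, and $(m+5)^{-1}\le Q\le C$.
\item[(2)] There are $V_\sigma\in\R$ and $\kappa>0$ such that $u_\sigma(n)=V_\sigma$
and $\int\bg(n-n')\,\sigma(\mathrm dn')=\kappa n$ for $n\in\bS$. Moreover,
$u_\sigma(x)\le V_\sigma-c(1-|x|)$ for $|x|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $g$ is the Newtonian kernel of $\R^{m+1}$, Newton's theorem gives
$\nabla u_\nu(v)=\nu(B(0,|v|))\,\bg(v)=|v|^2v=\nabla\psi(v)$. Let $r=|v|$. The
Poisson kernel of a ball has mass one, so the mean of $|v-v'|^{-m-1}$ over
$|v'|=s$ is $|s^2-r^2|^{-1}\max\{r,s\}^{1-m}$. Hence
\[
W(v)=\frac{m+3}{4}\Big(\int_r^1(s^2+r^2)s^3\rd s
-r^{1-m}\int_0^r(s^2+r^2)s^{m+2}\rd s\Big),
\]
and therefore
\[
Q(v)=\frac{r^6}{m+5}+\frac{m+3}{12}(1-r^6)+\frac{m+3}{8}r^2(1-r^4)\ge\frac1{m+5}.
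\]

(2) The function $u_\sigma$ is radial and $C^1$ on $\R^{m+2}$. Its radial
derivative on $\bS$ is $\kappa=\frac12\int|n-n'|^{1-m}\sigma(\mathrm dn')>0$. In the
open unit ball, $\Delta u_\sigma(x)=\int|x-n|^{-m-1}\sigma(\mathrm dn)>0$. So the
radial derivative is positive for $0<|x|\le1$, and the last claim follows.
\end{proof}

Fix $b=b(m)>1$ so large that
\begin{equation}\label{e:b}
2b^{-2}\le Q\le b^2/2\ \text{ on }\bB,\qquad 2/b\le\kappa\le b/2.
\end{equation}

Let $N:=q^m$. Choose $v_1,\dots,v_N\in\bB$ and $n_1,\dots,n_N\in\bS$ such that
each family is $c_0N^{-1/(m+1)}$-separated, with $c_0=c_0(m)$, and the empirical
measures converge weakly to $\nu$ and $\sigma$ as $q\to\infty$. To do so, cut
$\bB$ or $\bS$ into small cells, select in each cell the appropriate number of
points from a maximal separated set, and let the mesh tend to zero slowly. This
is possible for small $c_0$ because the densities are bounded. Note that
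$1/q=o(1)N^{-1/(m+1)}$.

Let $d_{ij}$ stand for either $|v_i-v_j|$ or $|n_i-n_j|$. At most $CN\rho^{m+1}$
indices $j\ne i$ satisfy $d_{ij}\le\rho$. Hence
\begin{equation}\label{e:sum}
\frac1N\sum_{j\ne i,\ d_{ij}\le\rho}d_{ij}^{-\beta}\le C\rho^{m+1-\beta},
\qquad 0\le\beta\le m+\tfrac34 .
\end{equation}
Suppose that $\Phi$ is continuous off the diagonal and
$|\Phi(v,v')|\le C|v-v'|^{-m}$. Cutting off $\Phi$ near the diagonal and using
\eqref{e:sum}, we obtain
\begin{equation}\label{e:conv}
\frac1N\sum_{j\ne i}\Phi(v_i,v_j)=\int\Phi(v_i,v')\,\nu(\mathrm dv')+o(1)
\qquad\text{uniformly in }i.
\end{equation}
The same holds for the points $n_i$ and the measure $\sigma$.

\section{Analysis on a Cantor set}

For $k\ge1$ set
\[
\theta_k:=K^{-1}(1+K^{-2})^{(k-1)/2},\qquad
\lambda:=q^{-1}(1+K^{-2})^{-1/(2m)},\qquad
r_k:=(K^2+1)^{1/(2m)}\lambda^k,
\]
so that $N^{-k}=\theta_kr_k^m$. We also put $r_0:=K^{-1}$. Then
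$r_k/r_{k-1}=o(1)$ for all $k\ge1$.

A word $w$ is a nonempty finite sequence of letters from $\{1,\dots,N\}$, and
$|w|$ is its length. Let $\Sigma$ be the set of infinite sequences $\omega$, with
the uniform product measure $\mathsf P$, and let $\omega|k$ be the word formed by
the first $k$ letters of $\omega$.

Let $\cC\subset[0,1]^m$ be the self-similar set obtained by repeatedly replacing
a cube with a regular array of $q^m$ subcubes, smaller by the factor $\lambda$ and
including the corner cubes. These are disjoint since $q\lambda<1$, and
\[
\dim_H\cC=\frac{\log N}{\log(1/\lambda)}<m .
\]
Denote by $\tau_w$ the center of the cube with address $w$, and by
$\tau(\omega)\in\cC$ the point with address $\omega$.

We work in $\R^m\times\R^{m+2}$, with points $y=(t,x)$, and we fix
$\eta\in\{0,1/q\}$. To each word $w$ we attach three parameters,
\[
f_w\in[K/b,\,bK],\qquad \alpha_w\in\{\alpha\in\R^{m+1}:|\alpha|\le\tfrac12\},\qquad
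\zeta_w\in[-K^{-2},K^{-2}],
\]
subject to $\zeta_{w1}=0$ for every word $w$. With the product topology, the set
$\mathcal P$ of all such choices is a compact convex subset of $\R^{\mathbb N}$.

Let $\be$ be the last basis vector of $\R^{m+2}$. Let $S(\alpha)$ be a continuous
family of rotations with $S(\alpha)\be=(\alpha,\sqrt{1-|\alpha|^2})$, and fix
rotations $\widehat O_i$ with $\widehat O_i\be=n_i$. Define recursively
\[
O_w:=\widehat O_wS(\alpha_w),\qquad\widehat O_{wi}:=O_w,\qquad e_w:=O_w\be,
\]
and, for $|w|=k$,
\begin{equation}\label{e:centers}
a_i:=\exp(\zeta_i)\,n_i,\qquad a_{wi}:=a_w+r_kO_wp_{wi},\qquad
p_{wi}:=\Big(v_i,\ -\frac{\psi(v_i)}{f_w}+\zeta_{wi}\Big).
\end{equation}
So the first generation lies near $\bS$, and the children of $w$ lie near an
$(m+1)$-dimensional disc perpendicular to $e_w$. Put
\[
X(\omega):=\lim_{k\to\infty}a_{\omega|k},\qquad
Y(\omega):=(\eta\tau(\omega),X(\omega)),\qquad E:=Y(\Sigma),\qquad
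\mu:=Y_*\mathsf P,\qquad u:=u_\mu .
\]
Let $E_w$ be the image of the sequences beginning with $w$, and let
$\xi_w:=Y(w111\cdots)$. Let $B_w$ be the closed ball with center
$y_w:=(\eta\tau_w,a_w)$ and radius $2r_k$.

Since $|p_{wi}|\le1.1$ and $\eta|\tau_{wi}-\tau_w|\le Cr_k/q$, we have
$B_{wi}\subset B_w$, and so $E_w\subset B_w$. Every point of $B_{wi}$ is within
$Cr_k/q$ of $(\eta\tau_w,a_{wi})$, and every point of $B_i$ is within $CK/q$ of
$(0,a_i)$. The separation of the $v_i$ and of the $n_i$ now gives, for $i\ne j$,
\begin{equation}\label{e:sep}
\operatorname{dist}(B_{wi},B_{wj})\ge\tfrac12r_k|v_i-v_j|,\qquad
\operatorname{dist}(B_i,B_j)\ge\tfrac12|n_i-n_j|.
\end{equation}
The same bounds hold for the projections of these balls to $\R^{m+2}$. In
particular, $X$ is injective and $\mu(E_w)=\theta_kr_k^m$. Finally, let $u^w$ be
the potential of $\mu|_{E\setminus E_w}$, and let
\[
F_w:=\nabla_xu^w(y_w)\in\R^{m+2}
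\]
be the force exerted on $E_w$ by the rest of the set.

The next three lemmas hold for every element of $\mathcal P$.

\begin{lemma}\label{l:scales}
Let $|w|=k$, $\xi\in E_w$ and $y,y'\in B_w$. Then
\begin{align}
&\int_{E_w}|\xi-z|^{1/2-m}\mu(\mathrm dz)\le C\theta_kr_k^{1/2},\label{e:near}\\
&\int_{E\setminus E_w}|y-z|^{-m-1/2}\mu(\mathrm dz)\le CK^{1/2}\theta_kr_{k-1}^{-1/2},
\label{e:far}\\
&|\nabla u^w(y)|\le CK^2\theta_k,\qquad
|\nabla u^w(y)-\nabla u^w(y')|=o(1)\theta_k.\label{e:grad}
\end{align}
Moreover, $u(Y(\omega))$ is continuous on $\Sigma\times\mathcal P$, and $F_w$ is
continuous on $\mathcal P$.
\end{lemma}
\begin{proof}
Let $\beta\in\{m-\frac12,m,m+\frac12\}$. By \eqref{e:sum} and \eqref{e:sep}, if
$|w'|=l$ and $y\in B_{w'i}$, then
\[
\int_{E_{w'}\setminus E_{w'i}}|y-z|^{-\beta}\mu(\mathrm dz)\le C\theta_lr_l^{m-\beta}.
\]
Likewise, the integral over $E\setminus E_i$ is at most $C$ when $y\in B_i$.
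Summing over $l\ge k$ gives \eqref{e:near}. The left side of \eqref{e:far} is at
most $C+C\sum_{1\le l<k}\theta_lr_l^{-1/2}$. For $k=1$ we use
$K^{1/2}\theta_1r_0^{-1/2}=1$. For $k\ge2$ the last term of the sum dominates.
Similarly, $|\nabla u^w(y)|\le C+C\sum_{1\le l<k}\theta_l\le CK^2\theta_k$. By
\eqref{e:k2} with $\gamma=1/2$ and \eqref{e:far}, the oscillation of $\nabla u^w$
on $B_w$ is at most $CK^{1/2}\theta_k(r_k/r_{k-1})^{1/2}$.

The map $Y$ is continuous on $\Sigma\times\mathcal P$. Since
$|g(s)|\le Cs^{1/2-m}$ for $s\le1$, \eqref{e:near} shows that the contribution of
$E_{\omega|k}$ to $u(Y(\omega))$ tends to zero uniformly as $k\to\infty$. The
continuity statements follow from this and \eqref{e:sep}.
\end{proof}

We measure the failure of $u$ to be constant on $E$ by
\[
D_i:=u(\xi_i)-V_\sigma-\frac{2^{-m}}{N}\sum_{j=1}^N\zeta_j,\qquad
D_{wi}:=u(\xi_{wi})-u(\xi_w).
\]
Note that $D_{w1}=0$, since $\xi_{w1}=\xi_w$.

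\begin{lemma}\label{l:first}
For $1\le i\le N$ we have $F_i=\kappa n_i+O(K^{-3/2})$ and
$u(\xi_i)=V_\sigma+O(K^{-2})$. If $|\zeta_i|=K^{-2}$, then $\zeta_iD_i>0$.
\end{lemma}
\begin{proof}
Write $d_{ij}=|n_i-n_j|$. Replace each point of $B_j$ by $(0,a_j)$, and bound the
contribution of $E_i$ to $u(\xi_i)$ by \eqref{e:near}. By \eqref{e:k1},
\eqref{e:k2} and \eqref{e:sum},
\[
F_i=\frac1N\sum_{j\ne i}\bg(a_i-a_j)+o(1),\qquad
u(\xi_i)=\frac1N\sum_{j\ne i}g(|a_i-a_j|)+o(1).
\]
By \eqref{e:k2} with $\gamma=3/4$, replacing each $a_j$ by $n_j$ changes the first
sum by $O(K^{-3/2})$. The formula for $F_i$ follows from \eqref{e:conv}.

Let $s=\exp((\zeta_i+\zeta_j)/2)\,d_{ij}$. Then
$|a_i-a_j|^2=s^2+(\exp\zeta_i-\exp\zeta_j)^2$, and so
\[
0\le|a_i-a_j|-s\le C\min\{K^{-2},K^{-4}d_{ij}^{-1}\}\le CK^{-3}d_{ij}^{-1/2}.
\]
Also $g(s)=g(d_{ij})+\frac12(\zeta_i+\zeta_j)d_{ij}^{1-m}+O(K^{-4}d_{ij}^{1-m})$.
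Using \eqref{e:k1}, \eqref{e:sum} and \eqref{e:conv}, we get
\[
u(\xi_i)=V_\sigma+\frac1{2N}\sum_{j\ne i}(\zeta_i+\zeta_j)d_{ij}^{1-m}+O(K^{-3}).
\]
This proves the second claim, and shows that
\[
D_i=2^{-m}\zeta_i+\frac1{2N}\sum_{j\ne i}(\zeta_i+\zeta_j)
\big(d_{ij}^{1-m}-2^{1-m}\big)+O(K^{-3}).
\]
If $|\zeta_i|=K^{-2}$, each term of the sum is zero or has the sign of $\zeta_i$,
because $d_{ij}\le2$. The last claim follows.
\end{proof}

\begin{lemma}\label{l:step}
Let $|w|=k$, and suppose that $F_w=f_w\theta_ke_w$. Then, for $1\le i\le N$,
\begin{align}
\theta_k^{-1}O_w^{-1}F_{wi}&=\Big(|v_i|^2v_i,\ f_w+\frac{W(v_i)}{f_w}\Big)+O(K^{-3/2}),
\label{e:force}\\
D_{wi}&=\theta_kr_k\big(f_w\zeta_{wi}+O(K^{-2})\big).\label{e:defect}
\end{align}
\end{lemma}
\begin{proof}
Write $f=f_w$, $p_i=p_{wi}$, $d_{ij}=|v_i-v_j|$ and $p_i^0=(v_i,-\psi(v_i)/f)$.
Both $|p_i-p_j|$ and $|p_i^0-p_j^0|$ are at least $d_{ij}$. Since $\psi$ is
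$1$-Lipschitz on $\bB$,
\begin{equation}\label{e:flat}
|p_i-p_i^0|\le K^{-2},\qquad |p_i^0-p_j^0|=d_{ij}\big(1+O(K^{-2})\big).
\end{equation}

The force $F_{wi}$ is the sum of $\nabla_xu^w(y_{wi})$ and the forces due to the
sets $E_{wj}$, $j\ne i$. By \eqref{e:grad}, the first term is
$F_w+o(1)\theta_k$. Each $E_{wj}$ has mass $\theta_kr_k^m/N$ and lies within
$Cr_k/q$ of $(\eta\tau_w,a_{wj})$. Hence, by \eqref{e:k2} and \eqref{e:sum},
\[
\theta_k^{-1}O_w^{-1}F_{wi}=f\be+\frac1N\sum_{j\ne i}\bg(p_i-p_j)+o(1).
\]
By \eqref{e:flat} and \eqref{e:k2} with $\gamma=3/4$,
\[
\bg(p_i-p_j)=d_{ij}^{-m-1}\Big(v_i-v_j,\ \frac{\psi(v_j)-\psi(v_i)}{f}\Big)
+O\big(K^{-3/2}d_{ij}^{-m-3/4}\big).
\]
Now \eqref{e:force} follows from \eqref{e:sum}, \eqref{e:conv} and
Lemma \ref{l:model}(1).

For \eqref{e:defect}, we split $u(\xi_{wi})$ into three parts. Below, ``const''
means a quantity independent of $i$. First,
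$\xi_{wi}-y_w=(0,a_{wi}-a_w)+O(r_k/q)$, so \eqref{e:grad} and the hypothesis give
\[
u^w(\xi_{wi})=u^w(y_w)+F_w\cdot(a_{wi}-a_w)+o(1)\theta_kr_k
=\text{const}+\theta_kr_k\big(-\psi(v_i)+f\zeta_{wi}+o(1)\big).
\]
Second, by \eqref{e:k1} and \eqref{e:near},
\[
0\le\int_{E_{wi}}\big(g(r_k)-g(|\xi_{wi}-z|)\big)\mu(\mathrm dz)
\le C\theta_{k+1}(r_kr_{k+1})^{1/2}=o(1)\theta_kr_k .
\]
Third, since $g(r_ks)-g(r_k)=r_k^{1-m}(g(s)-g(1))$,
\[
\int_{E_w\setminus E_{wi}}g(|\xi_{wi}-z|)\,\mu(\mathrm dz)
=\text{const}+\theta_kr_k\Big(\frac1N\sum_{j\ne i}g(|p_i-p_j|)+o(1)\Big).
\]
By \eqref{e:k1} and \eqref{e:flat}, $g(|p_i-p_j|)=g(d_{ij})+O(K^{-2}d_{ij}^{-m})$.
So the last average equals $\psi(v_i)+\text{const}+O(K^{-2})$, by \eqref{e:sum},
\eqref{e:conv} and Lemma \ref{l:model}(1). When we add the three parts, the terms
$\psi(v_i)$ cancel, and
\[
u(\xi_{wi})=\text{const}+\theta_kr_k\big(f\zeta_{wi}+O(K^{-2})\big).
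\]
Subtracting the case $i=1$, in which $\zeta_{w1}=0$, gives \eqref{e:defect}.
\end{proof}

\begin{prop}\label{p:fixed}
There is an element of $\mathcal P$ for which $u$ is equal to a constant
$V=V_\sigma+O(K^{-2})$ on $E$ and, for all $w$ and $i$,
\begin{equation}\label{e:align}
F_w=f_w\theta_{|w|}e_w,\qquad|e_i-n_i|\le C/K,\qquad|e_{wi}-e_w|\le C/K.
\end{equation}
\end{prop}
\begin{proof}
Let $\Pi:\R^{m+2}\to\R^{m+1}$ delete the last coordinate. Consider the map of
$\mathcal P$ into itself given by
\[
f_w\mapsto\pi\Big(\frac{|F_w|}{\theta_{|w|}}\Big),\qquad
\alpha_w\mapsto\pi\Big(\frac{\Pi\widehat O_w^{-1}F_w}{f_w\theta_{|w|}}\Big),\qquad
\zeta_w\mapsto\pi(\zeta_w-D_w),
\]
where each $\pi$ is the nearest-point projection onto the range of the
corresponding parameter. The condition $\zeta_{w1}=0$ is preserved, and the map is
continuous by Lemma \ref{l:scales}. By the Schauder--Tychonoff theorem it has a
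fixed point, which we now use.

Observe that $F_w=f_w\theta_{|w|}e_w$ as soon as
\begin{equation}\label{e:ind}
\frac Kb\le\frac{|F_w|}{\theta_{|w|}}\le bK,\qquad
\Big|\frac{\widehat O_w^{-1}F_w}{|F_w|}-\be\Big|\le\frac CK .
\end{equation}
Indeed, the first two projections are then inactive. So
$f_w\theta_{|w|}=|F_w|$, and the unit vectors $S(\alpha_w)\be$ and
$\widehat O_w^{-1}F_w/|F_w|$ have the same image under $\Pi$ and positive last
coordinates.

We prove \eqref{e:ind} by induction on $|w|$. For $|w|=1$ it follows from
Lemma \ref{l:first} and \eqref{e:b}, since $\theta_1=1/K$. Suppose that it holds
for a word $w$ of length $k$. Then Lemma \ref{l:step} applies. Since
$\widehat O_{wi}=O_w$ and $f_w\ge K/b$, \eqref{e:force} gives the second bound for
$wi$, with a constant independent of $w$. Squaring \eqref{e:force} gives
\begin{equation}\label{e:gain}
|F_{wi}|^2=\theta_k^2\big(f_w^2+Q(v_i)+O(K^{-1/2})\big).
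\end{equation}
By \eqref{e:b}, this lies between $b^{-2}(K^2+1)\theta_k^2$ and
$b^2(K^2+1)\theta_k^2$. As $(K^2+1)\theta_k^2=K^2\theta_{k+1}^2$, the first bound
holds for $wi$. This proves \eqref{e:ind} for all words, and \eqref{e:align}
follows.

Suppose that $D_w\ne0$ for some $w$. The equation $\zeta_w=\pi(\zeta_w-D_w)$ then
forces $|\zeta_w|=K^{-2}$ and $\zeta_wD_w<0$. This contradicts Lemma \ref{l:first}
if $|w|=1$. If $|w|\ge2$ it contradicts \eqref{e:defect}, whose main term has size
at least $1/(bK)$. Hence all $D_w$ vanish, and $u$ takes a single value $V$ at all
the points $\xi_w$. These points are dense in $E$, so $u=V$ on $E$ by continuity.
The estimate for $V$ is in Lemma \ref{l:first}.
\end{proof}

From now on, the parameters are those of Proposition \ref{p:fixed}. For
$0<\rho\le r_0$, let $k(\rho)\ge1$ be the integer $k$ with $r_k<\rho\le r_{k-1}$,
and put $e(\omega,\rho):=e_{\omega|k(\rho)}$. The approach region at
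$\xi=Y(\omega)$ is
\begin{align*}
T(\xi):=\big\{y=(t,x):\ &0<\rho:=|y-\xi|\le r_0,\quad
|t-\eta\tau(\omega)|\le K^{-2}\rho,\\
&e(\omega,\rho)\cdot(x-X(\omega))\le-\rho/2\big\}.
\end{align*}
We also need the convex set
$U:=\{(t,x):|t|\le\sqrt m\,\eta,\ |x|\le1-K^{-3/2}\}$.

\begin{lemma}\label{l:region}
We have $u<V$ on $U$, and on $T(\xi)$ for every $\xi\in E$.
\end{lemma}
\begin{proof}
Let $y\in T(\xi)$, $\rho=|y-\xi|$, $k=k(\rho)$ and $w=\omega|k$. We split the
integral for $u(y)-u(\xi)$ at the scale $\rho$. By \eqref{e:k1} and \eqref{e:near},
the inner piece satisfies
\[
\int_{E_w}\big(g(|y-z|)-g(|\xi-z|)\big)\mu(\mathrm dz)
\le C\theta_k(\rho r_k)^{1/2}\le C\theta_k\rho .
\]
By \eqref{e:k3} and \eqref{e:far}, the outer piece satisfies
\[
u^w(y)-u^w(\xi)\le\nabla u^w(\xi)\cdot(y-\xi)+CK^{1/2}\theta_k\rho .
\]
By \eqref{e:grad}, \eqref{e:align} and the definition of $T(\xi)$,
\[
\nabla u^w(\xi)\cdot(y-\xi)\le F_w\cdot(x-X(\omega))+C\theta_k\rho
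\le\Big(-\frac K{2b}+C\Big)\theta_k\rho .
\]
Therefore $u(y)-V\le(-K/(2b)+CK^{1/2})\theta_k\rho<0$.

Now let $y=(t,x)\in U$. For $z\in E_j$ we have $|y-z|\le|x-n_j|+CK^{-2}$. By
\eqref{e:k1},
\[
u(y)\le\frac1N\sum_j\big(g(|x-n_j|)+CK^{-2}|x-n_j|^{-m}\big)
=u_\sigma(x)+CK^{-2}+o(1).
\]
Here we used the weak convergence of the empirical measures, the bound
$|x-n_j|\ge K^{-3/2}$, and Newton's formula $\int|x-n|^{-m}\sigma(\mathrm dn)=1$.
By Lemma \ref{l:model}(2), $u(y)\le V_\sigma-cK^{-3/2}+CK^{-2}<V$.
\end{proof}

The last lemma says that nearby approach regions point in nearly the same
direction.

\begin{lemma}\label{l:dir}
Suppose that $\rho,\rho'\in(0,r_0]$, $K^{-1}\le\rho'/\rho\le K$ and
$|X(\omega)-X(\omega')|\le\rho$. Then $|e(\omega,\rho)-e(\omega',\rho')|\le C/K$.
\end{lemma}
\begin{proof}
For large $q$ we have $|k(\rho)-k(\rho')|\le1$, so by \eqref{e:align} we may
assume that $\rho'=\rho$. Let $k=k(\rho)$. If $k=1$ and $i,j$ are the first
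letters of $\omega,\omega'$, then $|n_i-n_j|\le r_0+CK^{-2}\le C/K$, and
\eqref{e:align} gives the claim. Let $k\ge2$. If the longest common prefix of
$\omega$ and $\omega'$ had length $l\le k-2$, then \eqref{e:sep} would give
$|X(\omega)-X(\omega')|>r_{l+1}\ge r_{k-1}\ge\rho$. Hence
$\omega|(k-1)=\omega'|(k-1)$, and \eqref{e:align} applies again.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Define $A(\tau(\omega)):=X(\omega)$ on $\cC$. If the longest common prefix of
$\omega$ and $\omega'$ has length $l\ge0$, then
\[
|X(\omega)-X(\omega')|\le4(K^2+1)^{1/(2m)}\lambda^l,\qquad
|\tau(\omega)-\tau(\omega')|\ge\frac{1-q\lambda}{q-1}\lambda^l .
\]
So $A$ is $L_0$-Lipschitz on $\cC$ for some $L_0=L_0(m,K,q)\ge1$. We extend $A$ to
$[0,1]^m$ in such a way that the new points lie in the sets of
Lemma \ref{l:region}.

Let $\{\varphi_J\}$ be a Whitney partition of unity on $\R^m\setminus\cC$
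(see \cite[Chapter VI]{St}). Let $\ell_J$ be the side length of the cube $J$, and
let $\tau(\omega_J)$ be a point of $\cC$ nearest to $J$. Call $J$ active at $s$ if
$s\in\supp\varphi_J$, and write $\delta_s:=\operatorname{dist}(s,\cC)$. There is
$C_0=C_0(m)\ge1$ such that at most $C_0$ cubes are active at $s$, and each of them
satisfies
\[
C_0^{-1}\delta_s\le\ell_J\le C_0\delta_s,\qquad
|s-\tau(\omega_J)|\le C_0\delta_s,\qquad|\nabla\varphi_J(s)|\le C_0/\delta_s .
\]
Put $L:=200C_0^2L_0$ and $\rho_J:=\min\{L\ell_J,r_0/2\}$. Choose any points
$P_J\in\R^{m+2}$ with
\begin{equation}\label{e:PJ}
|P_J-X(\omega_J)+\rho_Je(\omega_J,\rho_J)|<\rho_J/100,
\end{equation}
and set $A:=\sum_J\varphi_JP_J$ on $[0,1]^m\setminus\cC$.

Fix $s\in[0,1]^m\setminus\cC$, and let $\tau(\omega)$ be a point of $\cC$ nearest
to $s$. If $J$ is active at $s$, then
\begin{equation}\label{e:close}
|X(\omega_J)-X(\omega)|\le2C_0L_0\delta_s\le L\ell_J/100 .
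\end{equation}
Hence $|P_J-X(\omega)|\le CL\delta_s$. It follows that
$|A(s)-A(\tau(\omega))|\le CL\delta_s$ and $|\nabla A(s)|\le CL$. Thus $A$ is
Lipschitz on $[0,1]^m$. We claim that
\begin{equation}\label{e:claim}
u(\eta s,A(s))<V\qquad\text{for all }s\in[0,1]^m\setminus\cC .
\end{equation}

Suppose first that $L\ell_J>r_0/2$ for some $J$ active at $s$. Then every active
$J$ has $(2C_0^2K)^{-1}\le\rho_J\le(2K)^{-1}$, and so $k(\rho_J)=1$. If $i$ is the
first letter of $\omega_J$, then $X(\omega_J)=n_i+O(K^{-2})$ and
$e(\omega_J,\rho_J)=n_i+O(K^{-1})$. By \eqref{e:PJ},
\[
|P_J|\le1-\rho_J/2+CK^{-2}\le1-K^{-3/2}.
\]
By convexity, $(\eta s,A(s))\in U$.

Otherwise, $\rho_J=L\ell_J$ for every active $J$. Let
$\bar\rho:=\sum_J\varphi_J(s)\rho_J\le r_0/2$. Then
$C_0^{-2}\le\rho_J/\bar\rho\le C_0^2$, so \eqref{e:close} and Lemma \ref{l:dir}
give $|e(\omega_J,\rho_J)-e(\omega,\bar\rho)|\le C/K$. Together with \eqref{e:PJ}
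and \eqref{e:close}, this yields
\[
|A(s)-X(\omega)+\bar\rho\,e(\omega,\bar\rho)|\le\bar\rho/20 .
\]
Also $|\eta s-\eta\tau(\omega)|=\eta\delta_s\le\bar\rho/q$. Therefore the distance
$\rho$ from $(\eta s,A(s))$ to $Y(\omega)$ lies in $[0.9\bar\rho,1.1\bar\rho]$, and
$|e(\omega,\rho)-e(\omega,\bar\rho)|\le C/K$ by Lemma \ref{l:dir}. Hence
$(\eta s,A(s))\in T(Y(\omega))$. In both cases, \eqref{e:claim} follows from
Lemma \ref{l:region}.

Let $\Gamma:=\{(\eta s,A(s)):s\in[0,1]^m\}$. It contains $E=\supp\mu$. We have
$u=V$ on $E$ by Proposition \ref{p:fixed}, and $u<V$ on $\Gamma\setminus E$ by
\eqref{e:claim}. By Lemma \ref{l:crit}, $\mu_\Gamma=\mu$. As $E$ is a Lipschitz
image of $\cC$,
\[
\dim_H(\supp\mu_\Gamma)\le\dim_H\cC<m .
\]

For (1), take $\eta=1/q$. The dilate $q\Gamma$ is the graph of the Lipschitz map
$qA$ over $[0,1]^m$, and equilibrium measures commute with dilations.

For (2), take $m=1$ and $\eta=0$, so that $\Gamma=A([0,1])\subset\R^3$. We may take
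the $\varphi_J$ to be the piecewise linear hat functions with nodes at the centers
of the Whitney intervals. On each gap of $\cC$, the map $A$ then traces a polygonal
path with vertices $P_J$. Choose these vertices one at a time in the open balls
\eqref{e:PJ}, so that no four of them are coplanar. Then two edges meet only if they
are consecutive, and only at their common vertex. By \eqref{e:claim}, no edge meets
$E$. Since $X$ is injective, so is $A$. Thus $\Gamma$ is a rectifiable Jordan arc.
\qed

\section{Proof of Theorem \ref{t:small}}

We view $\mu_\Gamma$ locally as the solution of an obstacle problem for a small
perturbation of $(-\Delta)^{1/2}$, and we prove a bound of Lewy--Stampacchia type
\cite{LS} by penalization. We may assume that $p>2m$. In this section, $C_p$ depends
only on $m,d,p$, while $C$ may also depend on $\Gamma$ and the localization.

Let $G(x):=(x,A(x))$, and let $B$ be an open ball centered at $\xi$ with
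$\Gamma\cap B=G(\R^m)\cap B$. For a function or measure $f$ on $\R^m$, put
\[
\cU f(x):=\int g(|G(x)-G(x')|)f(\mathrm dx'),\qquad
\cU_0f(x):=\int g(|x-x'|)f(\mathrm dx').
\]
Let $\mathcal R_j$ be the Riesz transforms, and let
$\Lambda:=\sum_j\mathcal R_j\partial_j=(-\Delta)^{1/2}$. If $f$ is bounded with
compact support and $\delta$ is small, then
\begin{equation}\label{e:cald}
\Lambda\cU_0f=-c_mf\quad(c_m>0),\qquad
\|\nabla(\cU-\cU_0)f\|_p\le C_p\delta\|f\|_p .
\end{equation}
The first identity holds because $\partial_j\cU_0=c_m\mathcal R_j$. The second is the
standard consequence of Calder\'on's theorem \cite{Ca,CMM}. Indeed, the kernel of
$\cU-\cU_0$ is $|x-x'|^{1-m}\Phi(|A(x)-A(x')|^2/|x-x'|^2)$, where $\Phi$ is analytic
in the unit disc and $\Phi(0)=0$. Differentiating the power series produces
Calder\'on commutators, and the $j$-th term has norm at most $(C_p\delta)^{2j}$.

\medskip
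\noindent{\it Step 1: localization.}
Let $\mu=\mu_\Gamma$, and let $V$ be as in {\bf(F2)}. If $y^*$ is a point of
$\supp\mu$ nearest to $y$, then $|y-z|\ge|y^*-z|/2$ for $z\in\supp\mu$. By {\bf(F2)},
$u_\mu$ is therefore bounded below on $\R^d$, and $\int|g(|y-z|)|\,\mu(\mathrm dz)$ is
locally bounded. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near
$\xi$, and define
\[
H(y):=u_{\chi\mu}(y)-\chi(y)(u_\mu(y)-V)
=V\chi(y)+\int(\chi(z)-\chi(y))\,g(|y-z|)\,\mu(\mathrm dz).
\]
The $y$-gradient of the last integrand is at most $C(1+|g(|y-z|)|)$, so $H$ is locally
Lipschitz. Outside $B$ we have $H=u_{\chi\mu}$. Hence $H$ is bounded below, and
$|\nabla H(y)|\le C|y|^{-m}$ for large $|y|$.

Let $\mu_0$ be the projection of $\chi\mu$ to $\R^m$, and let $M$ be its mass. We may
assume that $M>0$. Choose $R_0\ge1$ with $\supp\mu_0\subset B(0,R_0)$, and put
$h(x):=H(G(x))+(|x|^{1/4}-R_0^{1/4})_+$. Then $\nabla h\in L^p(\R^m)$ and
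$h(x)\ge|x|^{1/4}-C$. Since Lebesgue measure on a bounded part of the graph has finite
energy, {\bf(F2)} gives
\begin{equation}\label{e:obst}
\cU\mu_0\le h\quad\text{a.e. in }\R^m,\qquad\cU\mu_0=h\quad\mu_0\text{-a.e.}
\end{equation}

\medskip
\noindent{\it Step 2: penalization.}
For $0<\varepsilon\le1$ and $R\ge R_0$, minimize
\[
\mathcal E(f):=-\int f\,\cU f+2\int hf+\varepsilon\int f^2
\]
over nonnegative $f\in L^2(B(0,R))$ with $\int f=M$. A minimizer $f=f_\varepsilon$
exists because $\cU$ is compact on $L^2(B(0,R))$. The Euler--Lagrange condition reads
\begin{equation}\label{e:EL}
\varepsilon f=\phi_+\quad\text{a.e. in }B(0,R),\qquad\phi:=\cU f-h+c_\varepsilon,
\end{equation}
for some constant $c_\varepsilon$. Multiplying by $f$ and integrating, we get
$Mc_\varepsilon=\mathcal E(f)-\int hf$. Comparison with a constant density on
$B(0,R_0)$ shows that $c_\varepsilon\le C$, uniformly in $\varepsilon$ and $R$. Since
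$\cU f(x)\le M\log(2|x|+2R)$, we can fix $R$, independently of $\varepsilon$, so that
$\phi<0$ for $|x|\ge R$. Then $\varepsilon f=\phi_+$ on all of $\R^m$, and $f$ is
bounded. By \eqref{e:cald}, $\nabla\phi\in L^p$. Also $|\phi(x)|\le C_\varepsilon(1+|x|^{1/4})$.

Let $P_t$ be the Poisson kernel on $\R^m$. The function $f^{p-1}$ is a nondecreasing
function of $\phi$, so
\[
\int f^{p-1}(\phi-P_t*\phi)
=\frac12\iint\big(f^{p-1}(x)-f^{p-1}(x')\big)\big(\phi(x)-\phi(x')\big)P_t(x-x')
\rd x\rd x'\ge0 .
\]
As $t\to0$, $(\phi-P_t*\phi)/t\to\Lambda\phi$ in $L^p$. Hence
$\int f^{p-1}\Lambda\phi\ge0$. By \eqref{e:cald} and H\"older's inequality,
\[
c_m\|f\|_p^p\le\int f^{p-1}\big(\Lambda(\cU-\cU_0)f-\Lambda h\big)
\le C_p\|f\|_p^{p-1}\big(\delta\|f\|_p+\|\nabla h\|_p\big).
\]
If $\delta$ is small in terms of $m,d,p$, we conclude that $\|f_\varepsilon\|_p\le C$,
uniformly in $\varepsilon$.

\medskip
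\noindent{\it Step 3: the limit.}
We now have $\|\nabla\phi\|_p\le C$ and $\|\phi_+\|_p\le C\varepsilon$. Since $p>m$,
Morrey's inequality gives $\sup\phi_+\to0$ as $\varepsilon\to0$. The measures
$f_\varepsilon\,\mathrm dx$ and $\mu_0$ have equal mass, so by \eqref{e:obst} and
\eqref{e:EL},
\[
I\big(G_*(f_\varepsilon-\mu_0)\big)
=-\int\phi\rd(f_\varepsilon-\mu_0)+\int(\cU\mu_0-h)\rd(f_\varepsilon-\mu_0)
\le M\sup\phi_+\longrightarrow0 .
\]
Let $f_0$ be a weak limit point of $f_\varepsilon$ in $L^p(B(0,R))$. Since $\cU$ is
compact on $L^2(B(0,R))$ and $\cU\mu_0$ is locally bounded, we obtain
$I(G_*(f_0-\mu_0))\le0$. By {\bf(F1)}, $\mu_0=f_0\,\mathrm dx$. This proves the first
assertion of the theorem. The second follows because, near each of its points, a $C^1$
submanifold is a graph with arbitrarily small Lipschitz constant.
\qed

\end{document}
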